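\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheoremstyle{titled}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{\newline}{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{titled}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cB}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\textbf{Step #1} }
\newcommand{\case}[1]{\textbf{Case #1} }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Sharp density conditions for tangents of sets with finite Menger curvature energies}
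\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which power growth of Hausdorff measure at a point forces an arbitrary set of finite curvature energy to have a tangent there. For $\I_p^\alpha$, $p\geq2\alpha$, weak approximate tangents exist everywhere, without any density hypothesis. For integral Menger curvature $\M_p^\alpha$, $p\geq3\alpha$, we remove the upper density hypothesis from a theorem of Scholtes and replace the lower bound $r^\alpha$ on the measure of balls by the optimal power $r^{p-2\alpha}$. We also find the exact thresholds for strong approximate tangents. In particular, these exist at all points of positive lower density once $p$ exceeds the scale invariant value. Below that value we obtain the sharp Hausdorff dimension of the exceptional set. Finally, we show that finite $\M_3^1$ bounds the upper density by $1$ at every point.
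\end{abstract}
\centerline{\small Mathematics Subject Classification (2020): 28A75}

\section{Introduction}

A theorem of David and L\'eger \cite{Leger} says that a Borel set of finite length in $\R^n$ is rectifiable if its integral Menger curvature $\M_2^1$ is finite. Such a set therefore has approximate tangents almost everywhere. The energy belongs to a family that goes back to Gonzalez and Maddocks \cite{GM}. Writing $\kappa(x,y,z)$ for the inverse circumradius of three points, one defines for $X\subset\R^n$ and $\alpha,p>0$
\begin{align*}
\U_p^\alpha(X)&:=\int_X\sup_{y,z\in X}\kappa^p(x,y,z)\dd\HM^\alpha(x),\\
\I_p^\alpha(X)&:=\int_X\int_X\sup_{z\in X}\kappa^p(x,y,z)\dd\HM^\alpha(x)\dd\HM^\alpha(y),\\
\M_p^\alpha(X)&:=\int_X\int_X\int_X\kappa^p(x,y,z)\dd\HM^\alpha(x)\dd\HM^\alpha(y)\dd\HM^\alpha(z).
\end{align*}
We also denote these by $\E_1,\E_2,\E_3$, according to the number of integrations. The energy $\E_k$ is scale invariant for $p=k\alpha$.

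We want to know at \emph{which} points a set of finite energy has a tangent. Let $d(u,v)$ be the sine of the angle between two non-zero vectors and let $C_{s,\eps}(x):=\{y\neq x\mid d(y-x,s)<\eps\}$. A map $r\mapsto s(r)\in\mathbb S^{n-1}$ is a \emph{weak approximate $\alpha$-tangent} of $X$ at $x$ if
\[
\HM^\alpha\big(X\cap\cB_r(x)\setminus C_{s(r),\eps}(x)\big)=o(r^\alpha)\quad\text{as }r\downarrow0,\text{ for every }\eps>0.
\]
If the map is constant, it is a \emph{(strong) approximate $\alpha$-tangent}. We call $s$ a \emph{tangent} if $d(y-x,s)\to0$ as $y\to x$ in $X\setminus\{x\}$, and a \emph{strict tangent} if $d(y-z,s)\to0$ as $y,z\to x$ in $X$, $y\neq z$. Each of these four notions implies the preceding one. For $\beta>0$ we use the densities
\[
\Theta_*^\beta(x):=\liminf_{r\downarrow0}\frac{\HM^\alpha(X\cap\cB_r(x))}{(2r)^\beta},\qquad
\Theta^{*\beta}(x):=\limsup_{r\downarrow0}\frac{\HM^\alpha(X\cap\cB_r(x))}{(2r)^\beta}.
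\]
The measure is always $\HM^\alpha$, so the condition $\Theta_*^\beta(x)>0$ becomes weaker as $\beta$ grows.

Our starting point is the main theorem of Scholtes \cite{Scholtes}. For arbitrary $X$ with $\E_k(X)<\infty$ and $p\geq k\alpha$ it provides an approximate $\alpha$-tangent at $x$ if $k=1$. It provides a weak one if $k=2$ and $\Theta_*^\alpha(x)>0$, or if $k=3$ and $0<\Theta_*^\alpha(x)\leq\Theta^{*\alpha}(x)<\infty$. Whether the last inequality is needed is left open there.

More is known for sets with additional structure. Closed rectifiable curves with finite $\I_p^1$, $p>2$, or $\M_p^1$, $p>3$, are of class $C^{1,1-2/p}$ or $C^{1,1-3/p}$, see \cite{SSvdM09,SSvdM10,Blatt}. For higher dimensional energies above the scale invariant exponent, Kolasi\'nski \cite{Kol15} and David and Vellis \cite{DV} obtain regularity everywhere, under hypotheses that exclude holes in the set. In another direction, L\'eger's theorem has been extended to Ahlfors regular sets of dimension $\alpha\leq1/2$ by Lin and Mattila \cite{LM}, to higher dimensions by Meurer \cite{Meurer}, and to higher order rectifiability of measures by Kolasi\'nski \cite{Kol17} and by Ghinassi and Goering \cite{GG}. These rectifiability theorems disregard a null set. For a prescribed point of an arbitrary set we know of no result beyond \cite{Scholtes}.

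For $k\in\{2,3\}$ consider the condition
\begin{equation}
\Theta_*^\beta(x)>0\text{ for some }\beta<p/k,\qquad\text{or}\qquad p\leq1\text{ and }\Theta_*^{p/k}(x)>0.\tag{$D_k$}
\end{equation}

\begin{theorem}[Main result]\label{main}
Let $X\subset\R^n$ be any set, $x\in\R^n$ and $\alpha>0$.
\begin{itemize}
\item[(i)] If $p\geq\alpha$ and $\U_p^\alpha(X)<\infty$, then $\Theta^{*p}(x)=0$ or $X$ has a strict tangent at $x$.
\item[(ii)] If $p\geq2\alpha$ and $\I_p^\alpha(X)<\infty$, then $X$ has a weak approximate $\alpha$-tangent at $x$. If in addition $(D_2)$ holds, it has a tangent at $x$.
\item[(iii)] Let $p\geq3\alpha$ and $\M_p^\alpha(X)<\infty$. If $\Theta_*^{p-2\alpha}(x)>0$, then $X$ has a weak approximate $\alpha$-tangent at $x$. If $(D_3)$ holds, it has a strong one.
\item[(iv)] If $\alpha=1$, $p\geq3$ and $\M_p^1(X)<\infty$, then $\Theta^{*1}(x)\leq1$.
\end{itemize}
\end{theorem}

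Both alternatives in (i) give an approximate $\alpha$-tangent, and $p-2\alpha\geq\alpha$ in (iii). So all three statements of \cite{Scholtes} are strengthened, and the open question is answered. For $\alpha=1$ the upper density bound is even a consequence of finite energy, with the constant of a straight line. For $\alpha<1$ it is not, since every subset of a line has energy zero.

Below the scale invariant exponent tangents may fail to exist, but only on a small set.

\begin{theorem}[Size of the exceptional set]\label{exceptional}
Let $k\in\{1,2,3\}$, $(k-1)\alpha<p<k\alpha$, $\E_k(X)<\infty$ and $P:=\{x\in\R^n\mid\Theta_*^\alpha(x)>0\}$.
\begin{itemize}
\item[(i)] $X$ has a weak approximate $\alpha$-tangent at $\HM^{k\alpha-p}$ almost every point of $P$.
\item[(ii)] The points of $P$ without an approximate $\alpha$-tangent form a set of Hausdorff dimension at most $k\alpha-p$.
\end{itemize}
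One may replace $P$ by $\R^n$ in (i) if $k\leq2$, and in (ii) if $k=1$.
\end{theorem}

For $\M_p^1$ the dimension $3-p$ joins L\'eger's ``almost everywhere'' at $p=2$ to ``everywhere'' at $p=3$.

The exponents in our density hypotheses and in Theorem \ref{exceptional} are optimal for every $\alpha\in(0,1]$. This is the range of interest: by a result of Lin quoted in \cite{Scholtes}, measurable sets of positive finite measure have infinite $\M_{2\alpha}^\alpha$ if $\alpha>1$.

\begin{proposition}[The exponents are sharp]\label{sharp}
Let $\alpha\in(0,1]$. In each of the following cases there is a compact set $X\subset\R^2$ with $\HM^\alpha(X)<\infty$ and the stated properties.
\begin{itemize}
\item[(a)] Let $p\geq3\alpha$ and $\beta>p-2\alpha$. Then $\M_p^\alpha(X)<\infty$ and $\Theta_*^\beta(0)>0$, but there is no weak approximate $\alpha$-tangent at $0$.
\item[(b)] Let $k\in\{2,3\}$ and $p\geq k\alpha$. Let $\beta>p/k$, or let $\beta=p/k$ and $p>1$. Then $\E_k(X)<\infty$ and $\Theta_*^\beta(0)>0$, but there is no approximate $\alpha$-tangent at $0$.
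\item[(c)] Let $k\in\{1,2,3\}$ and $(k-1)\alpha<p<k\alpha$. Then $X$ is $\alpha$-Ahlfors regular and $\E_k(X)<\infty$, but weak approximate $\alpha$-tangents fail to exist on a set of dimension $k\alpha-p$.
\item[(d)] $\M_p^\alpha(X)<\infty$ for all $p>0$, but weak approximate $\alpha$-tangents fail to exist on a set of dimension $\alpha$.
\end{itemize}
\end{proposition}

Let us spell out what this means for $k\in\{2,3\}$ at a point with $\Theta_*^\alpha(x)>0$. If $p>k\alpha$, there is always a strong approximate tangent. This is consistent with the set $F$ of \cite{Scholtes}, which has only a weak one at the origin, because the lower density of $F$ vanishes there. In fact, Propositions \ref{Istrong} and \ref{Mstrong}, applied with $(\beta,\sigma)=(\alpha,0)$, show for every $\eps>0$ that
\[
\big\{y\in X\ \big|\ \dist(y,x+\R s)\geq\eps|y-x|^{2-k\alpha/p}\big\}\quad\text{has $\alpha$-density zero at }x.
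\]
This is the pointwise counterpart of the $C^{1,1-k/p}$ regularity of curves. If $p=k\alpha$ and $\alpha\leq1$, a strong approximate tangent is guaranteed if and only if $\alpha\leq1/k$.

Several of our tools are familiar. Summing changes of direction over dyadic scales is the usual route to Morrey type estimates, as in \cite{SSvdM10,Kol17}, and lines are selected by averaging for example in \cite{GG}. The role of $p\leq1$ parallels the threshold $\alpha=1/2$ for $\M_{2\alpha}^\alpha$ in \cite{LM}. Stopping at balls of low density, which we do for (iv), is an idea from \cite{Leger}. Our examples combine the widely separated scales of \cite{Scholtes} with slow spirals, which are known for other scale invariant energies \cite{BR,RW}. What lets us dispense with upper density bounds is that we average over sets of prescribed \emph{measure}, where \cite{Scholtes} uses annuli of prescribed shape.

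Sections \ref{secenergy}--\ref{sectangent} collect the tools. Theorem \ref{main} is proved in Sections \ref{secU}--\ref{secM}, one energy at a time, Theorem \ref{exceptional} in Section \ref{secexc} and Proposition \ref{sharp} in Section \ref{secsharp}. An elementary curvature estimate is placed in the appendix.

\section{Energies and conventions}\label{secenergy}

Open and closed balls are written $B_r(x)$ and $\cB_r(x)$, the line through $y$ and $z$ is $L_{y,z}$, and $\HM^1$ is normalised to be length. The letters $c,C$ stand for positive constants that may change from line to line. For any $X\subset\R^n$, measurable or not,
\[
\mu(A):=\HM^\alpha(X\cap A)
\]
is an outer measure for which Borel sets are measurable and points are null. Integrals over $X$ are integrals with respect to $\mu$. We shall use the standard fact that a finite measure without atoms takes every value between $0$ and its total mass.

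The number $d(u,v)=\dist(u,\R v)/|u|$ is the operator norm of the difference of the orthogonal projections onto $\R u$ and $\R v$. Hence $d$ is a complete metric on the space of lines through $0$. For distinct $x,y,z$ we have
\begin{equation}\label{kappa}
\kappa(x,y,z)=\frac{2\,d(y-x,z-x)}{|y-z|}=\frac{2\dist(x,L_{y,z})}{|x-y|\,|x-z|},
\end{equation}
and we put $\kappa=0$ if two of the points coincide. Then $\kappa$ is symmetric and lower semi-continuous. If $x,y,z$ lie in a closed ball of radius $r$ and $y,z\neq x$, then
\begin{equation}\label{angle}
d(y-x,z-x)\leq r\,\kappa(x,y,z).
\end{equation}
For arguments in $\R^n$ let
\[
\kappa_1(x):=\sup_{y,z\in X}\kappa(x,y,z),\qquad\kappa_2(x,y):=\sup_{z\in X}\kappa(x,y,z),\qquad\kappa_3:=\kappa.
\]
These functions are lower semi-continuous, and the suprema do not change if $X$ is replaced by its closure, which contains $\spt\mu$. The first lemma is a variant of an observation of Meurer and Scholtes, see \cite[Section 2]{Scholtes}.

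\begin{lemma}[Infinite measure occurs only on lines]\label{line}
Let $\E_k(X)<\infty$ and suppose that $\mu$ is not locally finite. Then $\spt\mu$ lies in a line. If $k\leq2$, so does $X$.
\end{lemma}
\begin{proof}
Choose a point $x$ all of whose neighbourhoods have infinite measure, and $y\in\spt\mu\setminus\{x\}$. If $z\notin L_{x,y}$, then $\kappa\geq c>0$ on a product $V_x\times V_y\times V_z$ of neighbourhoods. As $\mu(V_x)=\infty$ and $\mu(V_y)>0$, this gives $\E_3(X)=\infty$ if $z\in\spt\mu$, and $\E_1(X)=\E_2(X)=\infty$ if $z\in\overline X$.
\end{proof}

In this situation Theorems \ref{main} and \ref{exceptional} are obvious. \emph{Until the end of Section \ref{secexc} we therefore assume that $\mu$ is locally finite.} We put
\[
E_k(x,r):=\int_{\cB_r(x)^k}\kappa_k^p\dd\mu^k.
\]

\begin{lemma}[Decay of the local energy]\label{decay}
Let $\E_k(X)<\infty$. Then $E_k(x,r)\to0$ as $r\downarrow0$ for every $x$. If $0<\sigma<\alpha$, then $E_k(x,r)=o(r^\sigma)$ for $\HM^\sigma$ almost every $x\in\R^n$.
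\end{lemma}
\begin{proof}
The Borel measure $\nu(A):=\int_{A\times(\R^n)^{k-1}}\kappa_k^p\dd\mu^k$ is finite and vanishes on $\HM^\alpha$ null sets, and $E_k(x,r)\leq\nu(\cB_r(x))$. This gives the first claim. For $t>0$ let $A_t$ be the set where $\limsup_{r\downarrow0}(2r)^{-\sigma}\nu(\cB_r(x))>t$. The density comparison theorem \cite[Theorem 6.9]{Mattila} states that $t\HM^\sigma(A_t)\leq C\nu(A_t)$. So $\HM^\sigma(A_t)$ is finite, whence $\HM^\alpha(A_t)=0$ and $\nu(A_t)=0$. The same inequality now gives $\HM^\sigma(A_t)=0$.
\end{proof}

\section{Lower density and the selection of good points}\label{secdensity}

In Sections \ref{secdensity}--\ref{secexc} we write $r_j:=2^{-j}$, $j\geq0$. Without an upper density bound, a dyadic annulus about $x$ may well carry no measure. The following sets take the place of the annuli.

\begin{lemma}[Disjoint sets of prescribed measure]\label{shells}
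If $\Theta_*^\beta(x)>0$, there are $c>0$ and pairwise disjoint Borel sets $S_j\subset\cB_{r_j}(x)$ with $\mu(S_j)=cr_j^\beta$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Choose $c_0>0$ with $\mu(\cB_{r_j}(x))\geq a_j:=c_0r_j^\beta$ for all $j$, and let $\rho_j\in(0,r_j]$ be the smallest radius with $\mu(\cB_{\rho_j}(x))\geq a_j$. Then $\rho_{j+1}\leq\rho_j$ and $\mu(B_{\rho_j}(x))\leq a_j$. We choose Borel sets $T_0\supset T_1\supset\dots$ with
\[
B_{\rho_j}(x)\subset T_j\subset\cB_{\rho_j}(x)\quad\text{and}\quad\mu(T_j)=a_j.
\]
This can be done inductively, as $\mu$ has no atoms. Indeed, $T_j\cap\cB_{\rho_{j+1}}(x)$ contains $B_{\rho_{j+1}}(x)$, and it equals either $T_j$ or $\cB_{\rho_{j+1}}(x)$, so its measure is at least $a_{j+1}$. Now set $S_j:=T_j\setminus T_{j+1}$.
\end{proof}

\begin{definition}[Admissible exponents]
Let $k\in\{2,3\}$, $0<\beta<p/(k-1)$, $\sigma\geq0$ and
\[
\gamma:=\frac{p-k\beta+\sigma}{p}.
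\]
We call $(\beta,\sigma)$ \emph{$k$-admissible at $x$} if
\begin{itemize}
\item $\Theta_*^\beta(x)>0$,
\item $\sigma=0$ or $\sum_jr_j^{-\sigma}E_k(x,r_j)<\infty$,
\item $\gamma>0$, or else $\gamma=\sigma=0$ and $p\leq1$.
\end{itemize}
\end{definition}

Condition $(D_k)$ says exactly that some pair $(\beta,0)$ is $k$-admissible at $x$. Positive $\sigma$ will only be needed for Theorem \ref{exceptional}.

\begin{lemma}[A sequence with small curvature]\label{sequence}
Let $\E_k(X)<\infty$ and let $(\beta,\sigma)$ be $k$-admissible at $x$. Then there are mutually distinct points $z_j\in\spt\mu\cap\cB_{r_j}(x)$ such that the series below converge and, as $j\to\infty$,
\begin{equation}\label{seq1}
\sum_{i\geq j}r_i\,\kappa_k(z_i,\dots,z_{i+k-1})=o(r_j^\gamma).
\end{equation}
If $k=3$, we have in addition
\begin{equation}\label{seq2}
\int_{\cB_{r_j}(x)}G_j\dd\mu=o(r_j^\sigma),\qquad\text{where }G_j(y):=\sum_{i\geq j}r_i^{2\beta}\kappa^p(y,z_i,z_{i+1})
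\end{equation}
for $\mu$ almost every $y\in\cB_{r_j}(x)$.
\end{lemma}
\begin{proof}
\step1 Choose the $z_j$ independently at random, with $z_j$ distributed according to the normalised restriction of $\mu$ to the set $S_j$ of Lemma \ref{shells}. Almost surely they are distinct and lie in $\spt\mu$. Put
\[
b_i:=r_i^{k\beta/p}\kappa_k(z_i,\dots,z_{i+k-1}),\qquad Y_j:=\sum_{i\geq j}b_i^p+\int_{\cB_{r_j}(x)}G_j\dd\mu,
\]
where the integral is omitted if $k=2$. Since $\mu(S_i)=cr_i^\beta$, the expectation of $Y_j$ is at most
\[
C\sum_{i\geq j}\int_{S_i\times\dots\times S_{i+k-1}}\kappa_k^p\dd\mu^k+C\sum_{i\geq j}\int_{\cB_{r_j}(x)\times S_i\times S_{i+1}}\kappa^p\dd\mu^3,
\]
again without the second sum if $k=2$. In each sum the domains are disjoint subsets of $\cB_{r_j}(x)^k$. So the expectation is at most $CE_k(x,r_j)$.

If $\sigma=0$, then $Y_j\to0$ almost surely, because $Y_j$ decreases and its expectation tends to $0$ by Lemma \ref{decay}. If $\sigma>0$, then $\sum_jr_j^{-\sigma}Y_j$ has finite expectation. In both cases we can fix a sequence $(z_j)$ with $Y_0<\infty$ and $Y_j=o(r_j^\sigma)$. This gives \eqref{seq2}.

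\step2 The sum in \eqref{seq1} equals $\sum_{i\geq j}r_i^{\gamma-\sigma/p}b_i$. If $\gamma>0$, it is $o(r_j^\gamma)$, since $b_i\leq Y_i^{1/p}=o(r_i^{\sigma/p})$. If $\gamma=\sigma=0$ and $p\leq1$, it is at most $(\sum_{i\geq j}b_i^p)^{1/p}\leq Y_j^{1/p}$, which tends to $0$.
\end{proof}

\section{Tangents and directions of chords}\label{sectangent}

The point $x$ is a null set, so $\M_p^\alpha$ does not see triangles with a vertex at $x$. We reach the direction of $y-x$ through the chords $y-z_i$ instead.

\begin{lemma}[Chain of chords]\label{chain}
Let $z_j\in\cB_{r_j}(x)$ be mutually distinct with $\sum_ir_i\kappa(z_i,z_{i+1},z_{i+2})<\infty$. Then there is $s\in\mathbb S^{n-1}$ such that for all $j$ and all $y\in\cB_{r_j}(x)\setminus\{x,z_0,z_1,\dots\}$
\[
d(y-x,s)\leq2\sum_{i\geq j}r_i\,\kappa(y,z_i,z_{i+1})+\sum_{i\geq j}r_i\,\kappa(z_i,z_{i+1},z_{i+2}).
\]
\end{lemma}
\begin{proof}
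By \eqref{angle} we have $d(z_i-z_{i+1},z_{i+1}-z_{i+2})\leq r_i\kappa(z_i,z_{i+1},z_{i+2})$. So the lines $\R(z_i-z_{i+1})$ converge to a line $\R s$, and $d(z_j-z_{j+1},s)$ is bounded by the second sum. Since $|z_i-z_{i+1}|\leq2r_i$, formula \eqref{kappa} gives $d(y-z_i,y-z_{i+1})\leq r_i\kappa(y,z_i,z_{i+1})$. As $z_i\to x$, it follows that
\[
d(y-x,y-z_j)\leq\sum_{i\geq j}r_i\,\kappa(y,z_i,z_{i+1}).
\]
Finally, $d(y-z_j,z_j-z_{j+1})\leq r_j\kappa(y,z_j,z_{j+1})$ by \eqref{angle}. Adding the three estimates proves the claim.
\end{proof}

\begin{lemma}[Criterion for a weak approximate tangent]\label{criterion}
Suppose that for all $\eps,\delta>0$ and all sufficiently small $r$ there is $s\in\mathbb S^{n-1}$ with $\mu(\cB_r(x)\setminus C_{s,\eps}(x))\leq2\delta r^\alpha$. Then $X$ has a weak approximate $\alpha$-tangent at $x$.
\end{lemma}
\begin{proof}
Choose $\rho_m\downarrow0$ such that the hypothesis holds for $\eps=\delta=1/m$ and $r<\rho_m$. For $\rho_{m+1}\leq r<\rho_m$ let $s(r)$ be the corresponding direction.
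\end{proof}

\begin{lemma}[Criterion against a weak approximate tangent]\label{notangent}
Suppose there are $c\in(0,1)$, radii $\rho_j\to0$ and points $u_j,v_j$ with $d(u_j-x,v_j-x)\geq c$, such that for $w\in\{u_j,v_j\}$
\[
c\rho_j\leq|w-x|\leq\rho_j/c\qquad\text{and}\qquad\mu(\cB_t(w))\geq ct^\alpha\quad\text{for }0<t\leq c\rho_j.
\]
Then $X$ has no weak approximate $\alpha$-tangent at $x$.
\end{lemma}
\begin{proof}
For any direction $s$, one of the two points satisfies $d(w-x,s)\geq c/2$. If $|y-w|\leq c^2\rho_j/4$, then $d(w-x,y-x)\leq c/4$. Hence $\cB_{2\rho_j/c}(x)\setminus C_{s,c/4}(x)$ contains $\cB_{c^2\rho_j/4}(w)$, whose measure is at least a fixed multiple of $\rho_j^\alpha$.
\end{proof}

\section{Finite $\U_p^\alpha$ and strict tangents}\label{secU}

\begin{lemma}[One good point controls all chords]\label{strict}
Suppose that $t_j\downarrow0$, $\mu(\cB_{t_j}(x))>0$ and $t_j^pE_1(x,t_j)/\mu(\cB_{t_j}(x))\to0$. Then $X$ has a strict tangent at $x$.
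\end{lemma}
\begin{proof}
Choose $y_j\in\cB_{t_j}(x)$ at which $\kappa_1^p$ does not exceed its mean over this ball. Then $\eps_j:=t_j\kappa_1(y_j)\to0$. Let $u\neq v$ and $u'\neq v'$ be points of $X\cap\cB_{t_j}(x)$, labelled so that $u,u'\neq y_j$. By \eqref{angle},
\[
d(u-v,u'-v')\leq d(u-v,u-y_j)+d(u-y_j,u'-y_j)+d(u'-y_j,u'-v')\leq3\eps_j.
\]
So the sets of chord directions of $X\cap\cB_{t_j}(x)$ decrease and their diameters tend to $0$. The common point of their closures is a strict tangent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
If $\Theta^{*p}(x)>0$, there are $t_j\downarrow0$ with $\mu(\cB_{t_j}(x))\geq ct_j^p$. Apply Lemmas \ref{decay} and \ref{strict}.
\end{proof}

If $X$ has positive thickness, that is, if $\kappa$ is bounded on $X^3$, then any $y_j\in X\cap\cB_{t_j}(x)$ will do in the proof of Lemma \ref{strict}. So in this case, the remaining one in the theorem of \cite{Scholtes}, strict tangents exist everywhere with no assumption on the measure.

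\section{Finite $\I_p^\alpha$ implies weak approximate tangents everywhere}\label{secI}

\begin{proposition}[Weak approximate tangents for $\I_p^\alpha$]\label{Iweak}
If $E_2(x,r)=o(r^{2\alpha-p})$, then $X$ has a weak approximate $\alpha$-tangent at $x$.
\end{proposition}
\begin{proof}
We may assume $x\in\spt\mu$, and we verify the hypothesis of Lemma \ref{criterion}. If $\mu(\cB_r(x))\leq\delta r^\alpha$, any direction will do. Otherwise averaging yields $z\in\cB_r(x)\setminus\{x\}$ with
\[
\int_{\cB_r(x)}\kappa_2^p(y,z)\dd\mu(y)\leq\frac{E_2(x,r)}{\delta r^\alpha}.
\]
As $x\in\overline X$, \eqref{angle} gives $d(y-x,z-x)\leq r\kappa_2(y,z)$ for $y\in\cB_r(x)\setminus\{x\}$. For $s=(z-x)/|z-x|$ Chebyshev's inequality shows
\[
\mu(\cB_r(x)\setminus C_{s,\eps}(x))\leq\eps^{-p}\delta^{-1}r^{p-\alpha}E_2(x,r)=o(r^\alpha).\qedhere
\]
\end{proof}

\begin{proposition}[Tangents for $\I_p^\alpha$]\label{Istrong}
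Let $\I_p^\alpha(X)<\infty$ and let $(\beta,\sigma)$ be $2$-admissible at $x$. Then there is $s\in\mathbb S^{n-1}$ with $d(y-x,s)=o(|y-x|^\gamma)$ as $y\to x$ in $X\setminus\{x\}$.
\end{proposition}
\begin{proof}
Take the points $z_i\in\overline X$ from Lemma \ref{sequence}. For $y\in X$, both $\kappa(y,z_i,z_{i+1})$ and $\kappa(z_i,z_{i+1},z_{i+2})$ are at most $\kappa_2(z_i,z_{i+1})$. By Lemma \ref{chain} and \eqref{seq1},
\[
d(y-x,s)\leq3\sum_{i\geq j}r_i\,\kappa_2(z_i,z_{i+1})=o(r_j^\gamma)
\]
for $y\in X\cap B_{r_j}(x)\setminus\{x,z_0,z_1,\dots\}$. Each $z_i$ lies in $\spt\mu$ and is therefore a limit of points of $X$ outside the excluded countable set. By continuity the estimate holds on all of $X\cap B_{r_j}(x)\setminus\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $p\geq2\alpha$ the hypothesis of Proposition \ref{Iweak} holds at every point by Lemma \ref{decay}. Under $(D_2)$ apply Proposition \ref{Istrong} with $\sigma=0$.
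\end{proof}

\section{Finite $\M_p^\alpha$ implies tangents without an upper density bound}\label{secM}

\subsection{Weak and strong approximate tangents}

At scale $r$ we may discard the innermost part of $X$ of measure $\delta r^\alpha$, however small its radius $\rho$ may be. We choose a chord within this part. The lower density bound then forces its line to pass $x$ at distance $o(\rho)$, which is what is needed to control the rest of the ball.

\begin{proposition}[Weak approximate tangents for $\M_p^\alpha$]\label{Mweak}
Let $\alpha\leq\beta\leq p$, $\Theta_*^\beta(x)>0$ and $E_3(x,r)=o(r^{2\alpha+\beta-p})$. Then $X$ has a weak approximate $\alpha$-tangent at $x$.
\end{proposition}
\begin{proof}
Let $x=0$ and let all balls be centred there. We have $\mu(\cB_t)\geq c_0t^\beta$ for $0<t\leq1$ and some $c_0>0$. Fix $\eps,\delta>0$. To verify the hypothesis of Lemma \ref{criterion} we need only consider $r\leq1$ with $\mu(\cB_r)>\delta r^\alpha$. Put
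\begin{equation}\label{Lambda}
\Lambda(r):=\frac{E_3(0,r)}{(\delta r^\alpha)^2}=o(r^{\beta-p}).
\end{equation}

\step1 Let $\rho\in(0,r]$ be the smallest radius with $\mu(\cB_\rho)\geq\delta r^\alpha$. Then $\mu(B_\rho)\leq\delta r^\alpha$. The diagonal is a $\mu^2$ null set, so averaging over $\cB_\rho\times\cB_\rho$ yields distinct $z,w\in\cB_\rho$ with
\begin{equation}\label{goodchord}
\int_{\cB_r}\kappa^p(y,z,w)\dd\mu(y)\leq\Lambda(r).
\end{equation}
Let $L:=L_{z,w}$, let $s$ be its direction and let $h:=\dist(0,L)\leq\rho$.

\step2 Suppose $h>0$. For $y\in\cB_{h/2}$ we have $\dist(y,L)\geq h/2$ and $|y-z|,|y-w|\leq2\rho$, so $\kappa(y,z,w)\geq h/(4\rho^2)$ by \eqref{kappa}. Thus \eqref{goodchord} gives
\[
c_0\Big(\frac h2\Big)^\beta\Big(\frac h{4\rho^2}\Big)^p\leq\Lambda(r),\qquad\text{whence}\qquad\Big(\frac h\rho\Big)^{p+\beta}\leq C\rho^{p-\beta}\Lambda(r)\leq Cr^{p-\beta}\Lambda(r).
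\]
By \eqref{Lambda} we conclude that $h/\rho\leq\eps/2$ for all sufficiently small $r$. This is trivially true if $h=0$.

\step3 Let $\rho\leq|y|\leq r$. Then $|y-z|,|y-w|\leq2|y|$, so $\dist(y,L)\leq2|y|^2\kappa(y,z,w)$ and
\[
d(y,s)=\frac{\dist(y,\R s)}{|y|}\leq\frac{h+\dist(y,L)}{|y|}\leq\frac\eps2+2r\,\kappa(y,z,w).
\]
If $y\notin C_{s,\eps}(0)$, it follows that $\kappa(y,z,w)\geq\eps/(4r)$. By \eqref{goodchord} and \eqref{Lambda},
\[
\mu(\cB_r\setminus C_{s,\eps}(0))\leq\mu(B_\rho)+(4r/\eps)^p\Lambda(r)\leq\delta r^\alpha+o(r^\beta).
\]
As $\beta\geq\alpha$, this is at most $2\delta r^\alpha$ for small $r$.
\end{proof}

\begin{proposition}[Strong approximate tangents for $\M_p^\alpha$]\label{Mstrong}
Let $\M_p^\alpha(X)<\infty$ and let $(\beta,\sigma)$ be $3$-admissible at $x$. Then there is $s\in\mathbb S^{n-1}$ such that for all $\tau\in[0,\gamma]$ and $\eps>0$
\[
\mu\big(\{y\in\cB_r(x)\setminus\{x\}\mid d(y-x,s)\geq\eps|y-x|^\tau\}\big)=o\big(r^{\beta+p(\gamma-\tau)}\big).
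\]
\end{proposition}
\begin{proof}
Take $z_i$ and $G_j$ from Lemma \ref{sequence} and $s$ from Lemma \ref{chain}. For $i\geq j$ we have $\kappa(y,z_i,z_{i+1})\leq r_i^{-2\beta/p}G_j(y)^{1/p}$. Since $p>2\beta$, Lemma \ref{chain} and \eqref{seq1} give
\[
d(y-x,s)\leq Cr_j^{1-2\beta/p}G_j(y)^{1/p}+o(r_j^\gamma)
\]
for $\mu$ almost every $y\in\cB_{r_j}(x)$, where the last term does not depend on $y$. Let $A_j$ be the set of $y$ with $r_{j+1}<|y-x|\leq r_j$ and $d(y-x,s)\geq\eps|y-x|^\tau$. For large $j$ the last term is at most $\eps r_{j+1}^\tau/2$, and so $G_j\geq cr_j^{p\tau-p+2\beta}$ almost everywhere on $A_j$. By \eqref{seq2},
\[
\mu(A_j)=o\big(r_j^{\sigma+p-2\beta-p\tau}\big)=o\big(r_j^{\beta+p(\gamma-\tau)}\big).
\]
The exponent is positive, so summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The first claim is Proposition \ref{Mweak} with $\beta=p-2\alpha$, together with Lemma \ref{decay}. Under $(D_3)$ apply Proposition \ref{Mstrong} with $\sigma=\tau=0$ and note that $\beta+p\gamma=p-2\beta\geq p/3\geq\alpha$.
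\end{proof}

\subsection{Finite $\M_3^1$ implies upper density at most one}

\begin{lemma}[Small energy bounds the length]\label{length}
For every $\eta\in(0,1)$ there is $\eps>0$ such that all $Y\subset\cB_1(0)$ with $\HM^1(Y)<\infty$ and $\M_3^1(Y)\leq\eps^6$ satisfy $\HM^1(Y)<2+\eta$.
\end{lemma}
\begin{proof}
Let $\eps\leq1/10$ be small and suppose that $\M_3^1(Y)\leq\eps^6$ and $2+\eta\leq\HM^1(Y)<\infty$. Intersecting $Y$ with a Borel set, we may assume $\HM^1(Y)=2+\eta$. In this proof $\mu(A)=\HM^1(Y\cap A)$ and all constants are absolute.

\step1 For distinct $y,z,a,b\in\cB_1(0)$, \eqref{angle} gives $d(y-z,a-b)\leq\kappa(y,z,a)+\kappa(z,a,b)$. We integrate the third power in all four variables and fix a suitable pair $(a,b)$. This yields a direction $s$ with $\iint d(y-z,s)^3\dd\mu(y)\dd\mu(z)\leq C\eps^6$. Let $G$ be the set of $y\in Y$ with
\[
\iint\kappa^3(y,z,w)\dd\mu(z)\dd\mu(w)+\int d(z-y,s)^3\dd\mu(z)\leq\eps^3.
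\]
Then $\mu(Y\setminus G)\leq C\eps^3$. For $y\in G$ put
\[
\rho(y):=\sup\big(\{0\}\cup\{t\in(0,20]\mid\mu(\cB_t(y))<\eps t\}\big).
\]
We have $\rho(y)\leq2$, because $\mu(\cB_t(y))=2+\eta>\eps t$ for $2\leq t\leq20$.

\step2 For $y\in G$ and a Borel set $A$ of positive measure let
\[
\Phi_y(A):=\Big(\frac1{\mu(A)}\int_Ad(z-y,s)^3\dd\mu(z)\Big)^{1/3}.
\]
Let $A,A'\subset\cB_{2t}(y)$ both have measure at least $\eps t$. For $z\in A\setminus\{y\}$ and $w\in A'\setminus\{y\}$ we have $|d(z-y,s)-d(w-y,s)|\leq2t\kappa(y,z,w)$ by \eqref{angle}. Minkowski's inequality on $A\times A'$ gives
\begin{equation}\label{Phi}
|\Phi_y(A)-\Phi_y(A')|\leq2t\Big(\frac{\eps^3}{(\eps t)^2}\Big)^{1/3}=2(\eps t)^{1/3}.
\end{equation}
For $t\geq2$ we know $\Phi_y(\cB_t(y))\leq\eps$. Doubling the radius until it is at least $2$ and summing \eqref{Phi}, we obtain
\begin{equation}\label{Phi2}
\Phi_y(\cB_t(y))\leq C\eps^{1/3}\qquad\text{for }\rho(y)<t\leq20.
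\end{equation}

\step3 Let $y,y'\in G$ and $t:=10|y-y'|>\max\{\rho(y),\rho(y')\}$. The balls $A:=\cB_t(y')$ and $\cB_t(y)$ lie in $\cB_{2t}(y)$ and have measure at least $\eps t$. By \eqref{Phi} and \eqref{Phi2}, both $\Phi_y(A)$ and $\Phi_{y'}(A)$ are at most $C\eps^{1/3}$. So there is $z\in A\setminus\{y,y'\}$ with $d(z-y,s)+d(z-y',s)\leq C\eps^{1/3}$. It follows that $\dist(y-y',\R s)\leq C\eps^{1/3}t$, and therefore
\begin{equation}\label{proj}
|(y-y')\cdot s|\geq(1-C\eps^{1/3})|y-y'|\geq\tfrac12|y-y'|,
\end{equation}
if $\eps$ is small enough.

\step4 Let $G_0:=\{y\in G\mid\rho(y)=0\}$. By \eqref{proj} the map $y\mapsto y\cdot s$ from $G_0$ into $[-1,1]$ has a Lipschitz inverse, and $\HM^1(G_0)\leq2/(1-C\eps^{1/3})$.

By the $5r$-covering theorem there are countably many $y_i\in G\setminus G_0$ such that, with $\rho_i:=\rho(y_i)$, the balls $\cB_{\rho_i/10}(y_i)$ are disjoint and the balls $\cB_{\rho_i/2}(y_i)$ cover $G\setminus G_0$. For $i\neq j$ we have $10|y_i-y_j|>\rho_i+\rho_j$, so \eqref{proj} applies. Hence the intervals with centre $y_i\cdot s$ and length $\rho_i/10$ are disjoint. They lie in $[-2,2]$, so $\sum_i\rho_i\leq40$. The definition of $\rho$ gives $\mu(\cB_{\rho_i/2}(y_i))\leq\eps\rho_i$. Altogether
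\[
2+\eta\leq C\eps^3+\frac2{1-C\eps^{1/3}}+40\eps,
\]
which is false if $\eps$ is small in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
H\"older's inequality gives $\M_3^1(X\cap\cB_1(x))<\infty$, so $\M_3^1(X\cap\cB_r(x))\to0$ by Lemma \ref{decay}. Fix $\eta\in(0,1)$. By scale invariance Lemma \ref{length} applies to $r^{-1}((X\cap\cB_r(x))-x)$ for small $r$. It shows $\HM^1(X\cap\cB_r(x))<(2+\eta)r$.
\end{proof}

\section{The exceptional set below the scale invariant exponent}\label{secexc}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Let $D:=k\alpha-p\in(0,\alpha)$.

\step1 By Lemma \ref{decay} we have $E_k(x,r)=o(r^D)$ for $\HM^D$ almost every $x$. Fix such a point. If $k=1$, then either $\Theta^{*\alpha}(x)=0$ or Lemma \ref{strict} applies, and in both cases there is an approximate $\alpha$-tangent. If $k=2$, Proposition \ref{Iweak} applies. If $k=3$ and $x\in P$, Proposition \ref{Mweak} applies with $\beta=\alpha$. This proves (i), and also (ii) for $k=1$.

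\step2 Let $k\in\{2,3\}$ and $D<\sigma<\sigma'<\alpha$. At $\HM^{\sigma'}$ almost every $x\in P$ we have $E_k(x,r)=o(r^{\sigma'})$. At these points $(\alpha,\sigma)$ is $k$-admissible, with $\gamma=(\sigma-D)/p>0$. Proposition \ref{Istrong}, or Proposition \ref{Mstrong} with $\tau=0$, gives an approximate $\alpha$-tangent. Since $\sigma'$ can be taken arbitrarily close to $D$, (ii) follows.
\end{proof}

\section{The exponents are sharp for all $\alpha\in(0,1]$}\label{secsharp}

Let $\alpha\in(0,1]$, $\lambda:=2^{-1/\alpha}\leq1/2$ and
\[
K:=\Big\{(1-\lambda)\sum_{j\geq1}a_j\lambda^{j-1}\ \Big|\ a_j\in\{0,1\}\Big\}.
\]
Thus $\{0,1\}\subset K\subset[0,1]$, and $K=[0,1]$ if $\alpha=1$. Fixing the first $j$ digits gives a copy of $K$ scaled by $\lambda^j$, whose convex hull we call an \emph{interval of generation $j$}. The intervals of one generation have disjoint interiors. As a self-similar set with the open set condition, $K$ is $\alpha$-Ahlfors regular \cite[Theorem 4.14]{Mattila}:
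\begin{equation}\label{regular}
ct^\alpha\leq\HM^\alpha(K\cap[u-t,u+t])\leq Ct^\alpha\qquad\text{for }u\in K,\ 0<t\leq1.
\end{equation}

\begin{lemma}[Thin subsets of $K$]\label{thin}
Let $0<D\leq\alpha$ and $J:=\{\lceil\nu\alpha/D+\sqrt\nu\,\rceil\mid\nu=1,2,\dots\}$. Let $Z_D$ be the compact set of points of $K$ that have an expansion with $a_j=0$ for all $j\notin J$. Then $J$ and $\N\setminus J$ are infinite, $\HM^\alpha(Z_D)=0$ and $\dim Z_D\geq D$. Moreover, $\delta(t):=\dist(t,Z_D\cup\{1\})$ satisfies $\int_K\delta^{D-\alpha}\dd\HM^\alpha<\infty$.
\end{lemma}
\begin{proof}
The number $N_j$ of elements of $J\cap[1,j]$ is the largest integer $\nu\geq0$ with $\nu\alpha/D+\sqrt\nu\leq j$. Hence $N_j/j\to D/\alpha$ and $N_j-jD/\alpha\leq-(D/\alpha)\sqrt{N_j}$. In particular $N_j\to\infty$ and $j-N_j\to\infty$.

Choosing the free digits by fair coin tosses defines a probability measure on $Z_D$. It gives mass at most $3\cdot2^{-N_j}$ to any interval of length $\lambda^j$, so $\dim Z_D\geq D$ by the mass distribution principle.

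The set $\{\delta\leq\lambda^j\}$ is covered by $2^{N_j}+1$ intervals of length $3\lambda^j$, so it meets $K$ in measure at most $C2^{N_j-j}$. Thus $\HM^\alpha(Z_D)=0$, and the integral is at most
\[
C\sum_j2^{N_j-j}\lambda^{j(D-\alpha)}=C\sum_j2^{N_j-jD/\alpha}<\infty.\qedhere
\]
\end{proof}

\subsection{Parallel lines: no weak approximate tangent}

Let $X_j\subset\R\times\{\rho_j\}$, where $0<\rho_{j+1}\leq\rho_j/2$, and put $t_j:=\sum_{l\geq j}\HM^\alpha(X_l)$. A triple from $X_i\times X_j\times X_l$ with $i\leq j\leq l$ is collinear if $i=l$. Otherwise it has a side of length at least $\rho_i/2$, so that $\kappa\leq4/\rho_i$. Hence
\begin{equation}\label{stack}
\M_p^\alpha\Big(\bigcup_jX_j\Big)\leq6\cdot4^p\sum_i\rho_i^{-p}\,t_i^2\,t_{i+1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp} (a)]
Note that $\beta>\alpha$. Let $\rho_{j+1}:=\rho_j^{\beta/\alpha}$, with $\rho_1$ so small that $\rho_{j+1}\leq\rho_j/2$ for all $j$. Put $X_j:=\rho_j(K\times\{1\})$ and $X:=\{0\}\cup\bigcup_jX_j$. Then $t_j\leq C\rho_j^\alpha$, and \eqref{stack} gives $\M_p^\alpha(X)\leq C\sum_i\rho_i^{2\alpha+\beta-p}<\infty$.

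For $2\rho_{j+1}\leq r\leq2\rho_j$ the ball $\cB_r(0)$ contains $X_{j+1}$, which has measure $\HM^\alpha(K)\rho_j^\beta$. So $\Theta_*^\beta(0)>0$. Lemma \ref{notangent} applies with $u_j=(0,\rho_j)$ and $v_j=(\rho_j,\rho_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp} (d)]
Let $Z:=Z_\alpha$, a compact $\HM^\alpha$ null set of dimension $\alpha$. We choose positive integer powers $\rho_j$ of $\lambda$ inductively, such that $\rho_{j+1}\leq\rho_j/2$ and the sets
\[
X_j:=\{u\in K\mid\dist(u,Z)\leq2\rho_j\}\times\{\rho_j\}
\]
satisfy $\HM^\alpha(X_{j+1})\leq\rho_j^j$. Then $X:=(Z\times\{0\})\cup\bigcup_jX_j$ is compact and $t_{j+1}\leq2\rho_j^j$. By \eqref{stack}, $\M_p^\alpha(X)<\infty$ for every $p$.

Each $z\in Z$ lies in an interval of some generation that has length $\rho_j$. One of its endpoints $w\in K$ satisfies $\rho_j/2\leq|w-z|\leq\rho_j$. By \eqref{regular}, Lemma \ref{notangent} applies at $(z,0)$ with $u_j=(z,\rho_j)$ and $v_j=(w,\rho_j)$.
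\end{proof}

\subsection{A slow spiral: no strong approximate tangent}

\begin{proof}[Proof of Proposition \ref{sharp} (b)]
\step1 Note that $\beta\geq\alpha$, and put $\eta:=\alpha/(2\beta)$. Let $N\geq1/\eta\geq2$ be a large integer and $H:=\{N^{3q}\mid q=1,2,\dots\}$. For $j\geq1$ define
\[
m_j:=\begin{cases}4^{-\alpha j},&j\in H,\\4^{-\beta j},&j\notin H,\end{cases}
\qquad
\theta_j:=\begin{cases}\dfrac\pi{2Nh},&Nh<j\leq2Nh\text{ for some }h\in H,\\[1ex]0,&\text{otherwise.}\end{cases}
\]
Let $\varphi_j:=\sum_{\nu<j}\theta_\nu$ and
\[
X_j:=\big\{t(\cos\varphi_j,\sin\varphi_j)\mid t\in4^{-j}+m_j^{1/\alpha}K\big\},\qquad X:=\{0\}\cup\bigcup_jX_j.
\]
We have $4^{-j}\leq|y|\leq2\cdot4^{-j}$ on $X_j$ and $\HM^\alpha(X_j)=\HM^\alpha(K)m_j$. So $X$ is compact and $\Theta_*^\beta(0)>0$.

Between consecutive elements of $H$ the angle $\varphi_j$ grows by $\pi/2$. Hence the sets $X_h$, $h\in H$, lie alternately on the two coordinate axes, and they have measure $\HM^\alpha(K)4^{-\alpha h}$. Every cone $C_{s,1/2}(0)$ misses one of the axes. Therefore $X$ has no approximate $\alpha$-tangent at $0$.

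\step2 Put $t_j:=\sum_{l\geq j}m_l\leq C4^{-\alpha j}$. By Lemma \ref{rays} we have $\kappa_2\leq16\cdot4^i\Omega_{ij}$ on $X_i\times X_j$ for $i\leq j$, where
\begin{equation}\label{Omega}
\Omega_{ij}:=\sum_{\nu\geq1}4^{-\dist(\nu,[i,j])}\theta_\nu\leq C\,\frac{1+j-i}{i}.
\end{equation}
For the inequality we used $\theta_\nu\leq\pi/\nu$, and $1/\nu\leq(1+i-\nu)/i$ for $\nu\leq i$. Ordering the indices and using $\kappa\leq\kappa_2$, we obtain
\[
\E_k(X)\leq C\sum_iW_i,\qquad W_i:=t_i\sum_{j\geq i}t_j^{k-1}(4^i\Omega_{ij})^p.
\]
Fix $i$ and let $h$ be the smallest element of $H$ with $h\geq i$.

\case1 Let $i\leq\eta h$. Then $m_l\leq4^{-\beta i}2^{-\alpha(l-i)}$ for all $l\geq i$. This is clear for $l\notin H$, and for $l\in H$ it follows from $\alpha l/2\geq\beta i$. So $t_j\leq C4^{-\beta i}2^{-\alpha(j-i)}$ for $j\geq i$, and \eqref{Omega} gives
\[
W_i\leq C\,4^{(p-k\beta)i}\,i^{-p}.
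\]
This bound is summable in $i$ if $\beta>p/k$, or if $\beta=p/k$ and $p>1$.

\case2 Let $\eta h<i\leq h$. We have $\theta_\nu=0$ for $h/N<\nu\leq Nh$, and $h/N<i$. For $i\leq j\leq Nh/2$ it follows that
\[
4^i\Omega_{ij}\leq C4^i\big(4^{h/N-i}+4^{-Nh/2}\big)\leq C4^{i/(\eta N)}.
\]
For larger $j$ we use $\Omega_{ij}\leq Cj$. Thus
\[
W_i\leq C4^{-\alpha i}4^{pi/(\eta N)}+C4^{pi}\sum_{j>Ni/2}4^{-\alpha j}j^p\leq C2^{-\alpha i},
\]
provided $N$ is large in terms of $\alpha,\beta,p$. Together the two cases show $\E_k(X)<\infty$.
\end{proof}

\subsection{A graph with many corners}

\begin{proof}[Proof of Proposition \ref{sharp} (c)]
\step1 Let $D:=k\alpha-p$ and take $J$, $Z_D$ and $\delta$ from Lemma \ref{thin}. Define $f:[0,1]\to\R$ by $f=0$ on $Z_D\cup\{1\}$ and
\[
f(t):=\frac{(t-a)(b-t)}{b-a}
\]
on each component $(a,b)$ of the complement. Then $f$ is $1$-Lipschitz and $\delta/2\leq f\leq\delta$. The map $F(t):=(t,f(t))$ is bi-Lipschitz, so $X:=F(K)$ is compact and $\alpha$-Ahlfors regular.

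\step2 We claim that for distinct $t,u,v\in K$
\begin{equation}\label{graph}
\kappa(F(t),F(u),F(v))\leq\frac2{\max\{\delta(t),|t-u|,|t-v|\}}.
\end{equation}
If the maximum equals $|t-u|$ or $|t-v|$, this follows from \eqref{kappa}. Otherwise $t,u,v$ lie in one component $(a,b)$. The triangle is then inscribed in a parabola and has area $|t-u||u-v||v-t|/(2(b-a))$. Since $\kappa$ is four times the area divided by the product of the sides, $\kappa\leq2/(b-a)\leq1/\delta(t)$.

By \eqref{regular} we have, for $q>\alpha$ and $\delta(t)>0$,
\[
\int_K\max\{\delta(t),|t-u|\}^{-q}\dd\HM^\alpha(u)\leq C\delta(t)^{\alpha-q}.
\]
For $k=2$ we apply this with $q=p$. For $k=3$ we apply it in both $u$ and $v$ with $q=p/2$. For $k=1$ we use \eqref{graph} directly. In each case
\[
\E_k(X)\leq C\int_K\delta^{(k-1)\alpha-p}\dd\HM^\alpha=C\int_K\delta^{D-\alpha}\dd\HM^\alpha<\infty.
\]

\step3 Let $z\in Z_D$ have digits $a_1,a_2,\dots$ vanishing outside $J$. There are infinitely many $j\in J$ with $j+1\notin J$. For such $j$, changing the digit $a_j$ gives $z'\in Z_D$ with $|z-z'|=(1-\lambda)\lambda^{j-1}$. The interval $I$ of generation $j+1$ with digits $a_1,\dots,a_j,1$ has no point of $Z_D\cup\{1\}$ in its interior. So $w:=\min I+\lambda^{j+2}\in K$ satisfies $\delta(w)\geq\lambda^{j+2}$, and
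\[
\lambda^{j+2}/2\leq f(w)\leq|w-z|\leq\lambda^j.
\]
Lemma \ref{notangent} now applies at $F(z)=(z,0)$, with radii $\lambda^j$ and the points $(z',0)$ and $F(w)$. Thus there is no weak approximate $\alpha$-tangent at any point of $Z_D\times\{0\}$. The exceptional set has dimension at least $D$, and by Theorem \ref{exceptional} exactly $D$.
\end{proof}

By H\"older's inequality these sets also have finite energy for all smaller exponents. So the restriction $p\geq k\alpha$ in Theorem \ref{main} (i)--(iii) is necessary for every $\alpha\in(0,1]$. For $\alpha=1$ this was shown in \cite{Scholtes}.

\appendix
\section{Curvature of points on rays}

\begin{lemma}[Curvature in terms of turning angles]\label{rays}
Let $\theta_\nu\geq0$, $\varphi_j:=\sum_{\nu<j}\theta_\nu$ and $X=\{0\}\cup\bigcup_{j\geq1}X_j$, where
\[
\emptyset\neq X_j\subset\{t(\cos\varphi_j,\sin\varphi_j)\mid4^{-j}\leq t\leq2\cdot4^{-j}\}.
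\]
Then for $i\leq j$, $y\in X_i$ and $z\in X_j$
\[
\kappa_2(y,z)\leq16\cdot4^i\sum_{\nu\geq1}4^{-\dist(\nu,[i,j])}\theta_\nu.
\]
\end{lemma}
\begin{proof}
\step1 Let $u\in X_a$, $v\in X_b$ and $w\in X_c$ be distinct, with $a\leq b\leq c$. We claim
\begin{equation}\label{three}
\kappa(u,v,w)\leq16\cdot4^a\big(\varphi_b-\varphi_a+4^{b-c}(\varphi_c-\varphi_b)\big).
\end{equation}
If $a=c$, the points are collinear. Let $a<c$. Points of $X_l$ and $X_{l'}$ with $l<l'$ have distance at least $4^{-l}/2$. Hence
\begin{align*}
d(u-v,v)&=\frac{\dist(u,\R v)}{|u-v|}\leq4(\varphi_b-\varphi_a),\\
d(w-v,v)&=\frac{\dist(w,\R v)}{|w-v|}\leq4\cdot4^{b-c}(\varphi_c-\varphi_b),
\end{align*}
where the left-hand sides vanish if $a=b$ or $b=c$, respectively. Now \eqref{three} follows from \eqref{kappa} and $|u-w|\geq4^{-a}/2$.

\step2 Let $w\in X_l$. By \eqref{three}, the quotient $\kappa(y,z,w)/(16\cdot4^i)$ is at most
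\[
\begin{cases}
\varphi_j-\varphi_i+4^{j-l}(\varphi_l-\varphi_j),&l\geq j,\\
\varphi_j-\varphi_i,&i\leq l\leq j,\\
4^{l-i}(\varphi_j-\varphi_l),&l\leq i.
\end{cases}
\]
In each case the coefficient of $\theta_\nu$ is at most $4^{-\dist(\nu,[i,j])}$. The point $w=0$ is covered by lower semi-continuity.
\end{proof}

\begin{thebibliography}{SSvdM10}

\bibitem[Bla13]{Blatt} S.~Blatt, \emph{A note on integral Menger curvature for curves}, Math. Nachr. \textbf{286} (2013), 149--159.

\bibitem[BR08]{BR} S.~Blatt and Ph.~Reiter, \emph{Does finite knot energy lead to differentiability?}, J. Knot Theory Ramifications \textbf{17} (2008), 1281--1310.

\bibitem[DV26]{DV} G.~C. David and V.~Vellis, \emph{Flatness, Menger curvature, and parametrization}, arXiv:2606.14013.

\bibitem[GG19]{GG} S.~Ghinassi and M.~Goering, \emph{Menger curvatures and $C^{1,\alpha}$ rectifiability of measures}, arXiv:1908.11471.

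\bibitem[GM99]{GM} O.~Gonzalez and J.~H. Maddocks, \emph{Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA \textbf{96} (1999), 4769--4773.

\bibitem[Kol15]{Kol15} S.~Kolasi\'nski, \emph{Geometric Sobolev-like embedding using high-dimensional Menger-like curvature}, Trans. Amer. Math. Soc. \textbf{367} (2015), 775--811.

\bibitem[Kol17]{Kol17} S.~Kolasi\'nski, \emph{Higher order rectifiability of measures via averaged discrete curvatures}, Rev. Mat. Iberoam. \textbf{33} (2017), 861--884.

\bibitem[L\'eg99]{Leger} J.~C. L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. (2) \textbf{149} (1999), 831--869.

\bibitem[LM01]{LM} Y.~Lin and P.~Mattila, \emph{Menger curvature and $C^1$ regularity of fractals}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1755--1762.

\bibitem[Mat95]{Mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

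\bibitem[Meu18]{Meurer} M.~Meurer, \emph{Integral Menger curvature and rectifiability of $n$-dimensional Borel sets in Euclidean $N$-space}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1185--1250.

\bibitem[RW17]{RW} S.~Rohde and Y.~Wang, \emph{The Loewner energy of loops and regularity of driving functions}, arXiv:1710.04959.

\bibitem[Sch12]{Scholtes} S.~Scholtes, \emph{Tangency properties of sets with finite geometric curvature energies}, Fund. Math. \textbf{218} (2012), 165--191; arXiv:1202.0472.

\bibitem[SSvdM09]{SSvdM09} P.~Strzelecki, M.~Szuma\'nska and H.~von der Mosel, \emph{A geometric curvature double integral of Menger type for space curves}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 195--214.

\bibitem[SSvdM10]{SSvdM10} P.~Strzelecki, M.~Szuma\'nska and H.~von der Mosel, \emph{Regularizing and self-avoidance effects of integral Menger curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 145--187.

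\end{thebibliography}

\end{document}
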